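\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\ov}{\overline}
\newcommand{\Ent}{\mathrm h}
\newcommand{\Pres}{\mathrm P}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HD}{HD}

\begin{document}

\title[A one-step proof of exact dimensionality]
{A one-step proof of exact dimensionality for skew product Smale endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mihailescu and Urba\'nski that the fiber measures of a Gibbs state, for a conformal skew product Smale endomorphism over a countable shift, are exact dimensional with dimension entropy over Lyapunov exponent. The measures of balls are compared under a single application of the map, and both dimension bounds then follow from Fatou's Lemma. No pointwise ergodic theorem, return times, or distortion estimates for iterates are needed. The argument applies to every ergodic measure that charges the interiors of the fibers.
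\end{abstract}
\maketitle

\noindent\textbf{Keywords:} Exact dimensionality, Smale endomorphisms, countable alphabets, Gibbs states, conditional measures, coboundaries.

\tableofcontents

\section{Introduction}

We give a new proof of the central result of Mihailescu and Urba\'nski in \cite{MU}, their Theorem~6.2. It concerns a skew product $T(\om,y)=(\sg\om,T_\om y)$ over a countable shift of finite type, with conformal contractions $T_\om$ in the fibers. The Gibbs state $\mu$ of a summable H\"older potential induces a measure $\nu_\om$ on almost every fiber, and the theorem says that almost everywhere
\begin{equation}\label{goal}
\lim_{r\to0}\frac{\log\nu_\om(B(z,r))}{\log r}=\frac{\Ent_\mu(\sg)}{\chi_\mu(\sg)}.
\end{equation}

The proof in \cite{MU} follows a backward orbit until a cylinder can be compared with the given ball. It relies on bounded distortion and separation for all iterates, and on Gibbs estimates for conditional measures constructed with Banach limits. Birkhoff's Theorem is applied to the potential, to the derivative, and to the visits to a set away from the boundary. One bound then comes from a stopping time, and the other from interpolating between return times.

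Our objective is to avoid following orbits at all. We consider the quantities
$$
\sup_{0<r\le1}\frac{r^s}{\nu_\om(B(z,r))}
\qquad\text{and}\qquad
\sup_{0<r\le1}\frac{\nu_\om(B(z,r))}{r^s},
$$
and approximate them by bounded functions $Q_k$. If one of the suprema is infinite, then for large $k$ only very small radii matter. At such radii one step of the dynamics multiplies lengths by the derivative $a$, and masses by a conditional probability $p$. So it multiplies $Q_k$ by at most about $a^s/p$ in the first case, and $p/a^s$ in the second. But $\log Q_k\circ\sg-\log Q_k$ has integral zero. Thus the first supremum must be finite for $s>\Ent_\mu/\chi_\mu$, and the second for $s<\Ent_\mu/\chi_\mu$, which is \eqref{goal}.

In Section~\ref{shift} we derive the three facts about Gibbs states that we need, directly from the Gibbs inequality. In Section~\ref{conf} we recall the setting and prove the one-step estimates. In Section~\ref{VL} we carry out the argument above for a general ergodic measure, in Theorem~\ref{general}, and obtain the theorem of \cite{MU} as Theorem~\ref{main}. No result of \cite{MU} is used. Beyond basic measure theory and martingale convergence, we quote only the Kolmogorov--Sinai formula and the relation between pointwise and Hausdorff dimension.

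We allow $\chi_\mu=\infty$, and prove \eqref{goal} whenever its right side is defined, that is, unless it reads $\infty/\infty$. This proviso is implicit in \cite{MU}, and without it exact dimensionality itself can fail (Remark~\ref{infinite}).

The closest earlier result for a single fiber is the Volume Lemma of Mauldin and Urba\'nski \cite{gdms}. Another line of proofs, which also handles overlaps, telescopes one-step ratios of measures of balls along orbits and applies an ergodic theorem to the sums; see \cite{LY}, \cite{FH}, \cite{MU-Adv}, and the recent papers \cite{BRH}, \cite{Muk}. We start from the same kind of ratio but do not sum it, and we do not treat overlaps. The device used instead, Lemma~\ref{fatou}, is adapted from the short proof of Birkhoff's Theorem in \cite[Theorem~4.1.2]{KH}, where one integrates the coboundary of a maximum of ergodic sums. It is related to arguments of Garsia \cite{Ga} and Loynes \cite{Lo}. Our contribution is to apply it directly to the densities of the fiber measures.

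\section{Gibbs States on Two-Sided Shifts}\label{shift}

Let $E$ be a countable set and $A:E\times E\to\{0,1\}$ an incidence matrix. We assume that $A$ is \textit{finitely irreducible}: there is a finite set $F$ of admissible words such that any two letters $e,e'$ can be joined into an admissible word $e\gamma e'$ with $\gamma\in F$. Let $E_A$ and $E_A^+$ be the spaces of two-sided and one-sided admissible sequences, and let $\sg$ be the left shift. For a finite or infinite admissible word $u=u_0u_1\ldots$, let $[u]\subset E_A$ be the set of sequences that read $u$ starting at position $0$. Given $\tau\in E_A$, we always write
$$
\om=\tau_0\tau_1\ldots\in E_A^+,
$$
and we regard functions of $\om$ as functions of $\tau$.

Let $\mu$ be a $\sg$-invariant Borel probability measure on $E_A$, and let $\ov\mu^\om$ be its conditional measures on the sets $[\om]$. The phrase ``a.e.\ $\om$'' refers to the projection of $\mu$ to $E_A^+$. The set $[\sg\om]$ is the disjoint union of the sets $\sg[e\,\sg\om]$ over the letters $e$ that may precede $\om_1$. One of these pieces is $\sg[\om]$, and we put
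$$
p(\om):=\ov\mu^{\sg\om}(\sg[\om]),
\qquad
h:=-\int\log p\,d\mu\in[0,\infty].
$$
By invariance, $B\mapsto\ov\mu^{\sg\om}(\sg B)$ is the conditional distribution of $\tau$ given $\tau_1,\tau_2,\ldots$. So $p$ is the conditional probability of the observed letter $\tau_0$, and $0<p\le1$ a.e. Conditioning further on this letter produces $\ov\mu^\om$. Hence for a.e.\ $\om$,
\begin{equation}\label{cond}
\ov\mu^{\sg\om}(\sg B)=p(\om)\,\ov\mu^\om(B)\quad\text{for all Borel }B\subset[\om].
\end{equation}

Let $H_n:=-\sum_{|u|=n}\mu[u]\log\mu[u]$. The Kolmogorov--Sinai formula for a countable generator (see \cite{Pa}) says that
\begin{equation}\label{KS}
\Ent_\mu(\sg)=\lim_{n\to\infty}H_n/n=h\qquad\text{if }H_1<\infty.
\end{equation}

The measure $\mu$ is a \textit{Gibbs state} of $\psi:E_A\to\R$ if, for some constants $C\ge1$ and $\Pres(\psi)\in\R$ (the pressure),
\begin{equation}\label{gibbs}
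C^{-1}\le
\frac{\mu[\tau_0\ldots\tau_{n-1}]}
{\exp\bigl(\sum_{j=0}^{n-1}\psi(\sg^j\tau)-n\Pres(\psi)\bigr)}\le C
\qquad(\tau\in E_A,\ n\ge1).
\end{equation}
The measure $\mu_\psi$ associated in \cite{MU} with a summable H\"older potential $\psi$ is by definition its Gibbs state. We use nothing about it except \eqref{gibbs}. The next lemma is standard, and we prove it for completeness.

\begin{lem}\label{Gibbsfacts}
If $\mu$ is a Gibbs state of $\psi$, then:
\begin{enumerate}
\item for a.e.\ $\om$, the measure $\ov\mu^\om$ has full support in $[\om]$;
\item $\mu$ is ergodic;
\item $h=\Ent_\mu(\sg)=\Pres(\psi)-\int\psi\,d\mu$, the value $+\infty$ being allowed.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D:=C^3$. By \eqref{gibbs}, $D^{-1}\mu[u]\le\mu[uv]/\mu[v]\le D\mu[u]$ whenever $uv$ is admissible. Take $v=\om_0\ldots\om_k$ and let $k\to\infty$. By martingale convergence,
\begin{equation}\label{qb}
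D^{-1}\mu[u]\le\ov\mu^\om(\sg^{|u|}[u])\le D\mu[u]
\end{equation}
for a.e.\ $\om$ and all finite $u$ with $u\om$ admissible. This proves (1).

For (2), let $B$ be an invariant set. Modulo null sets it depends only on $\om$, since a finite-coordinate approximation of $B$ can be shifted to the nonnegative coordinates. Given $u$ and $\om$, some $u\gamma\om$ with $\gamma\in F$ is admissible. So \eqref{qb} gives $\sum_{\gamma\in F}\ov\mu^\om(\sg^{|u|+|\gamma|}[u])\ge c\mu[u]$, where $c:=D^{-2}\min_{\gamma\in F}\mu[\gamma]>0$. Integrating over $B$ yields
$$
\#F\cdot\mu(B\cap[u])\ge c\,\mu(B)\mu[u].
$$
By martingale convergence, $\#F\cdot\mathbf 1_B\ge c\mu(B)$ a.e. Hence $\mu(B)$ is $0$ or $1$.

For (3), note that $\psi$ is bounded above by \eqref{gibbs}. Integrating the logarithm of \eqref{gibbs} gives $H_n=n\bigl(\Pres(\psi)-\int\psi\,d\mu\bigr)+O(1)$. If $H_1<\infty$, we conclude by \eqref{KS}. If $H_1=\infty$, then $\int\psi\,d\mu=-\infty$, and $h=\infty$ because $p(\om)\le D\mu[\om_0]$ by \eqref{qb}. Moreover, the inequality $\mu[u]\le D^{|u|}\prod_j\mu[u_j]$ persists, by summation, when the letters are merged into finitely many classes. So $\Ent_\mu(\sg)\ge H_\mu(\beta)-\log D$ for each resulting finite partition $\beta$, and the entropy $H_\mu(\beta)$ can be made arbitrarily large.
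\end{proof}

\section{Conformal Smale Endomorphisms and Their Fiber Measures}\label{conf}

Let $Y\subset\R^d$ be bounded; after rescaling, $\diam(Y)<1$. All balls are open. For every $\om\in E_A^+$ we are given a set $Y_\om\subset Y$ and a map $T_\om:Y_\om\to Y_{\sg\om}$ such that, with constants $\lambda>1$ and $K\ge1$ independent of $\om$:

\begin{itemize}
\item[(a)] $Y_\om$ is nonempty, compact, and equal to the closure of its interior.
\item[(b)] $T_\om$ extends to an injective $C^1$ map on a neighborhood of $Y_\om$, whose derivative at each point $y$ is a number $|T_\om'(y)|>0$ times an isometry.
\item[(c)] This extension has Lipschitz constant at most $\lambda^{-1}$.
\item[(d)] $|T_\om'(y)|\le K|T_\om'(z)|$ for all $y,z\in Y_\om$.
\end{itemize}

Write $\tau|_{-n}^\infty=\tau_{-n}\tau_{-n+1}\ldots\in E_A^+$. The compact sets $T_{\tau|_{-1}^\infty}\circ\dots\circ T_{\tau|_{-n}^\infty}(Y_{\tau|_{-n}^\infty})$ decrease and have diameter at most $\lambda^{-n}$, so they have a single common point $\pi(\tau)\in Y_\om$. It is immediate that $\pi$ is continuous on each $[\om]$ and that
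\begin{equation}\label{equiv}
\pi(\sg\tau)=T_\om(\pi\tau).
\end{equation}
The \textit{fiber} over $\om$ is $J_\om:=\pi([\om])$. We put
$$
a(\tau):=|T_\om'(\pi\tau)|\in(0,\lambda^{-1}],
\qquad
\rho(\tau):=\dist(\pi\tau,\R^d\setminus Y_\om),
$$
and assume further:

\begin{itemize}
\item[(e)] The functions $\pi$, $a$ and $\rho$ are measurable.
\item[(f)] (Open Set Condition) For each $\om$, the sets $T_{e\om}(\Int Y_{e\om})$, where $e\in E$ and $e\om$ is admissible, are pairwise disjoint.
\item[(g)] (Strong Open Set Condition) $J_\om\cap\Int Y_\om\ne\emptyset$ for each $\om$.
\end{itemize}

The \textit{H\"older conformal skew product Smale endomorphisms} of \cite[Section~5]{MU} are systems of this kind; there $\pi$ is denoted by $\hat\pi_2$. They are required in addition to have $\pi$ and $\log a$ H\"older continuous, and $\log|T_\om'|$ uniformly H\"older continuous, which implies (d). Measurability of $\rho$ is used tacitly in \cite{MU}, and Remark~\ref{meas} shows that it can be dropped.

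For an invariant measure $\mu$, the \textit{fiber measures} and the \textit{Lyapunov exponent} are
$$
\nu_\om:=\ov\mu^\om\circ\pi^{-1},
\qquad
\chi=\chi_\mu(\sg):=-\int\log a\,d\mu\in(0,\infty].
$$
We study the function
$$
M(\tau,r):=\nu_\om(B(\pi\tau,r)).
$$
It is measurable in $\tau$, nondecreasing and left continuous in $r$, and $M(\tau,1)=1$. For a.e.\ $\tau$ the point $\pi\tau$ lies in the support of $\nu_\om$, so $M(\tau,r)>0$ for all $r>0$. The following lemma contains all the geometry that we need.

\begin{lem}[One-step estimates]\label{step}
For $\mu$-a.e.\ $\tau$, with $a$ and $p$ evaluated at $\tau$:
\begin{enumerate}
\item $M(\sg\tau,r)\ge p\,M(\tau,r)$ for all $r>0$.
\item If $0<Kr/a\le\rho(\tau)$, then $r\le\rho(\sg\tau)$ and $M(\sg\tau,r)\le M(\tau,Kr/a)$.
\item If $\rho(\tau)>0$ and $\theta>1$, then for all sufficiently small $r>0$,
$$
p\,M\Bigl(\tau,\frac{r}{\theta a}\Bigr)\le M(\sg\tau,r)\le p\,M\Bigl(\tau,\frac{\theta r}{a}\Bigr).
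$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $z=\pi\tau$. By \eqref{cond} and \eqref{equiv}, $\nu_{\sg\om}$ is the sum of $p\,\nu_\om\circ T_\om^{-1}$ and a measure carried by the sets $T_{e\sg\om}(Y_{e\sg\om})$ with $e\ne\om_0$. By (a) and (f), these sets miss the open set $T_\om(\Int Y_\om)$. So for Borel sets $B\subset Y_\om$,
\begin{equation}\label{jac}
\nu_{\sg\om}(T_\om B)\ge p\,\nu_\om(B),\quad\text{with equality if }B\subset\Int Y_\om.
\end{equation}
Since $T_\om$ is a contraction, (1) follows by taking $B=B(z,r)\cap Y_\om$.

For (2), let $B=B(z,Kr/a)\subset\Int Y_\om$, and let $w$ be a point nearest to $T_\om z$ outside the open set $T_\om B$. The preimage in $B$ of the segment $[T_\om z,w)$ is a curve starting at $z$, of length at most $(K/a)|w-T_\om z|$ by (d). It lies in no compact subset of $B$, as $w\notin T_\om B$, so its length is at least $Kr/a$. Hence $B(T_\om z,r)\subset T_\om B\subset Y_{\sg\om}$, and (2) follows from \eqref{jac}.

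For (3), note that $T_\om$ is a diffeomorphism near $z\in\Int Y_\om$, whose derivative at $z$ is $a$ times an isometry. So for small $r$,
$$
T_\om B\Bigl(z,\frac r{\theta a}\Bigr)\subset B(T_\om z,r)\subset T_\om B\Bigl(z,\frac{\theta r}a\Bigr),
$$
and we apply \eqref{jac} once more.
\end{proof}

\section{Volume Lemmas}\label{VL}

We begin with the observation that replaces the ergodic theorem.

\begin{lem}\label{fatou}
Let $\mu$ be ergodic, and let $Q_1\le Q_2\le\cdots$ be measurable functions with $1/2\le Q_k\le k$. Suppose that a.e., for all $k$,
$$
Q_k\circ\sg\le G\,Q_k
\qquad\text{and}\qquad
Q_k\circ\sg\le q\,Q_k+b,
$$
where $G,q,b$ are positive finite functions, $\log G\in L^1(\mu)$, and $-\infty\le\int\log q\,d\mu<0$. Then $\sup_kQ_k<\infty$ a.e.
\end{lem}

\begin{proof}
By the first inequality, the set $\{\sup_kQ_k<\infty\}$ is forward invariant modulo null sets. So if the conclusion fails, then $Q_k\to\infty$ a.e. The functions $f_k:=\log Q_k\circ\sg-\log Q_k$ then satisfy $\limsup_kf_k\le\log q$. Also $f_k\le\log G$ and $\int f_k\,d\mu=0$. Fatou's Lemma gives
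$$
0=\limsup_{k\to\infty}\int f_k\,d\mu\le\int\log q\,d\mu<0,
$$
a contradiction.
\end{proof}

\begin{thm}[Volume Lemma for ergodic measures]\label{general}
Assume \textup{(a)--(f)}. Let $\mu$ be ergodic with $\mu\{\rho>0\}>0$, and suppose that $h$ and $\chi$ are not both infinite. Then for $\mu$-a.e.\ $\tau$,
$$
\lim_{r\to0}\frac{\log M(\tau,r)}{\log r}=\frac h\chi.
$$
\end{thm}

\begin{proof}
By Lemma~\ref{step}(2) the set $\{\rho>0\}$ is forward invariant, so it has full measure. Given $\theta>1$, we can therefore choose, for a.e.\ $\tau$, a positive $r_0=r_0(\tau)\le\min\{a(\tau),\rho(\sg\tau)\}$ such that Lemma~\ref{step}(3) holds for $r\le r_0$. Both sequences $Q_k$ below are nondecreasing and satisfy $1/2\le Q_k\le k$ (take $r=1$ for the lower bound). They are measurable because, by left continuity, the suprema may be taken over rational $r$.

\medskip\noindent\textit{Upper bound.} We may assume $h<\infty$. Fix $s>h/\chi$, and choose $\theta>1$ so that $q:=(\theta a)^s/p$ satisfies $\int\log q\,d\mu=h-s\chi+s\log\theta<0$. Put
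$$
Q_k(\tau):=\sup_{0<r\le1}\frac{r^s}{M(\tau,r)+1/k}.
$$
Since $p\le1$, Lemma~\ref{step}(1) gives $Q_k\circ\sg\le p^{-1}Q_k$, and $\log p$ is integrable. For $r\le r_0$, Lemma~\ref{step}(3) with $t:=r/(\theta a)\le1$ gives
$$
\frac{r^s}{M(\sg\tau,r)+1/k}\le\frac{(\theta a)^s\,t^s}{p\,M(\tau,t)+1/k}\le q\,Q_k(\tau).
$$
For $r_0<r\le1$ the left side is at most $b:=1/M(\sg\tau,r_0)$. So Lemma~\ref{fatou} applies, and $Q:=\sup_kQ_k$ is finite a.e. Thus $M(\tau,r)\ge r^s/Q(\tau)$ for all $r\le1$, whence
$$
\limsup_{r\to0}\frac{\log M(\tau,r)}{\log r}\le s.
$$

\medskip\noindent\textit{Lower bound.} Since $M\le1$, we may assume $h/\chi>0$, so $\chi<\infty$. Fix $0<s<h/\chi$, and choose $\theta>1$ so that $q:=p\,(\theta/a)^s$ satisfies $\int\log q\,d\mu=s\chi-h+s\log\theta<0$. We assign full mass to every ball that leaves $Y_\om$, by putting
$$
\widetilde M(\tau,r):=
\begin{cases}
M(\tau,r)&\text{if }r\le\rho(\tau),\\
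1&\text{if }r>\rho(\tau),
\end{cases}
\qquad
Q_k(\tau):=\sup_{r>0}\frac{\widetilde M(\tau,r)}{r^s+1/k}.
$$
Then $\widetilde M(\sg\tau,r)\le\widetilde M(\tau,Kr/a)$ for every $r>0$, since either Lemma~\ref{step}(2) applies or the right side is $1$. As $a/K\le1$, this gives $Q_k\circ\sg\le(K/a)^sQ_k$, and $\log a$ is integrable. For $r\le r_0$, Lemma~\ref{step}(3) with $t:=\theta r/a$ gives
$$
\frac{\widetilde M(\sg\tau,r)}{r^s+1/k}\le\frac{p\,\widetilde M(\tau,t)}{(a/\theta)^s\,t^s+1/k}\le q\,Q_k(\tau).
$$
For $r>r_0$ the left side is at most $b:=r_0^{-s}$. So Lemma~\ref{fatou} applies again, and $Q:=\sup_kQ_k$ is finite a.e. Thus $M(\tau,r)\le Q(\tau)r^s$ for all $r>0$, whence
$$
\liminf_{r\to0}\frac{\log M(\tau,r)}{\log r}\ge s.
$$
In each bound we now let $s$ tend to $h/\chi$ along a sequence.
\end{proof}

We can now prove \cite[Theorem~6.2]{MU}. Recall that $\HD(\nu)$ is the least Hausdorff dimension of a set of full $\nu$-measure. If a Borel probability measure $\nu$ on $\R^d$ has pointwise dimension $\delta$ almost everywhere, then $\HD(\nu)=\delta$, and in particular $\delta\le d$; see \cite{Y} or \cite[Proposition~2.3]{Fa}.

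\begin{thm}[Mihailescu--Urba\'nski]\label{main}
Let $T$ be a H\"older conformal skew product Smale endomorphism, or any system satisfying \textup{(a)--(g)}. Let $\mu=\mu_\psi$ be the Gibbs state of a summable H\"older continuous potential $\psi:E_A\to\R$, with $\Ent_\mu(\sg)$ and $\chi_\mu(\sg)$ not both infinite. Then for a.e.\ $\om$ the measure $\nu_\om$ is exact dimensional, and for $\nu_\om$-a.e.\ $z\in J_\om$,
$$
\lim_{r\to0}\frac{\log\nu_\om(B(z,r))}{\log r}
=\HD(\nu_\om)
=\frac{\Ent_\mu(\sg)}{\chi_\mu(\sg)}
=\frac{\Pres(\psi)-\int\psi\,d\mu}{\chi_\mu(\sg)}.
$$
\end{thm}

\begin{proof}
As observed in \cite{MU}, the set $[\om]\cap\{\rho>0\}=[\om]\cap\pi^{-1}(\Int Y_\om)$ is open in $[\om]$, and nonempty by (g). By Lemma~\ref{Gibbsfacts}(1) it has positive $\ov\mu^\om$-measure for a.e.\ $\om$, so $\mu\{\rho>0\}>0$. By Lemma~\ref{Gibbsfacts}(2) and (3), Theorem~\ref{general} applies, with $h=\Ent_\mu(\sg)=\Pres(\psi)-\int\psi\,d\mu$. Its conclusion holds for a.e.\ $\om$ and $\ov\mu^\om$-a.e.\ $\tau$, that is, for $\nu_\om$-a.e.\ $z=\pi\tau$.
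\end{proof}

\begin{rem}\label{infinite}
When the formula reads $\infty/\infty$, the fiber measures need not be exact dimensional. Take the full shift on $\{1,2,\ldots\}$ and $Y_\om=[0,1]$, and for $\om_0=n$ put
$$
T_\om(y)=\frac{y+n}{n(n+1)},\qquad\psi=-\log\bigl(n\log^2(n+1)\bigr).
$$
This is a H\"older conformal Smale endomorphism, and $\psi$ is summable. The measures $\nu_\om$ all equal one Bernoulli measure of infinite entropy for the L\"uroth map. By the main theorem of P\'erez Pereira \cite{PP}, its lower and upper pointwise dimensions are $0$ and $1/2$ almost everywhere.
\end{rem}

\begin{rem}\label{meas}
If $\rho$ is not measurable, replace it by its least measurable majorant $\rho^*$, defined modulo $\mu$-null sets. Lemma~\ref{step} remains true when $\rho(\sg\tau)$ is increased to $\rho^*(\sg\tau)$. Its parts (2) and (3) then say that $\rho(\tau)$ is bounded above by certain measurable functions of $\tau$, so they also hold with $\rho^*(\tau)$. The proof of Theorem~\ref{main} gives $\mu\{\rho^*>0\}>0$, and nothing else about $\rho$ is used in Theorem~\ref{general}.
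\end{rem}

\end{document}
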